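\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\udim}{\overline{\dim}_B}
\newcommand{\ldim}{\underline{\dim}_B}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}

\title[Iterated sumsets with prescribed dimensions]{A short construction of iterated sumsets with prescribed dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of a compact set $A\subset[0,1]$ for which the Hausdorff, lower box and upper box dimensions of all the iterated sumsets $\ell A$ are prescribed. The result contains the main theorem of Schmeling and Shmerkin on this problem, as well as the fact that the Hausdorff dimensions can form any nondecreasing sequence in $[0,1]$.

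It also repairs that theorem, whose printed hypotheses hold only for the zero sequences, and whose version for finitely many sumsets needs an additional condition. For the pair $A$, $A+A$ our conditions are necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $A\subset\RR$ and $\ell\ge1$, write $\ell A$ for the set of sums of $\ell$ elements of $A$, with repetitions allowed. If $A$ is finite, the Pl\"unnecke--Ruzsa inequalities bound $|\ell A|$ in terms of $|A|$ and $|2A|$. Hausdorff dimension obeys no such rule. K\"orner \cite{Ko} and Schmeling and Shmerkin \cite{SS} showed that $\dim_H(\ell A)$ can be any nondecreasing sequence in $[0,1]$.

The main theorem of \cite{SS} also prescribes the lower and upper box dimensions, $\ldim$ and $\udim$ (see \cite{Fa} for definitions). Its proof is given as a sketch. The first $\ell$ sumsets are controlled by $(\ell-1)\ell^2$ components made of $3\ell$ types of blocks, and the sets obtained for different $\ell$ are then pasted together using Frostman's lemma. Guo, Lan and Xi \cite{GLX} wrote out both steps for Hausdorff dimension alone. Here we treat all $\ell$ and all three dimensions in a single step.

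Our sequences are indexed by $\NN=\{1,2,\dots\}$ and are given the extra term $x_0=0$. We call $\{x_i\}$ \emph{concave} if the increments $x_i-x_{i-1}$, $i\ge1$, are nonincreasing. We prove the following.

\begin{theorem}\label{main}
Let $\{\a_i\}$, $\{\b_i\}$, $\{\g_i\}$ be nondecreasing, with $0\le\a_i\le\b_i\le\g_i\le1$. Suppose that $\{\b_i\}$ and $\{\g_i\}$ are concave, and that
\begin{equation}\label{eq:link}
\sum_{i\in B}(\a_i-\a_{i-1})\le\g_{|B|}\qquad\text{for every finite }B\subset\NN .
\end{equation}
Then there is a compact set $A\subset[0,1]$ such that, for every $\ell\ge1$,
\begin{equation}\label{eq:goal}
\dim_H(\ell A)=\a_\ell,\qquad \ldim(\ell A)=\b_\ell,\qquad \udim(\ell A)=\g_\ell,
\end{equation}
and $\ell A$ contains an interval whenever $\a_\ell=1$.
\end{theorem}

Condition \eqref{eq:link} is automatic if $\g_i=1$ for all $i\ge1$. Taking also $\b_i=1$, we recover the result on arbitrary Hausdorff dimensions, together with the interval. The condition is also automatic if $\a_i=0$ for all $i$, so any concave box dimensions can be realized. The main theorem of \cite{SS} is another special case.

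\begin{cor}[{\cite[Theorem 1]{SS}}]\label{cor:SS}
Let $\{\a_i\}$, $\{\b_i\}$, $\{\g_i\}$ be nondecreasing, with $0\le\a_i\le\b_i\le\g_i\le1$. Suppose that both $x=\b$ and $x=\g$ satisfy
\begin{equation}\label{eq:SS}
x_\ell\le x_{\ell-1}+x_1-\sum_{k=2}^{\ell-1}(\ell-k)(x_{k-1}+x_1-x_k)
\end{equation}
for all $\ell\ge2$. Then the conclusion of Theorem \ref{main} holds.
\end{cor}

There are two reasons for proving Theorem \ref{main} and not just this corollary. First, when \eqref{eq:SS} is imposed for all $\ell$, it forces all three sequences to vanish. Read literally, Corollary \ref{cor:SS} is therefore satisfied by $A=\{0\}$, and it does not contain the result on Hausdorff dimensions. Second, the obvious remedy, which is to restrict both hypothesis and conclusion to $\ell\le L$, gives a false statement for every $L\ge2$. What is missing is a bound for the increments of $\a$ in terms of $\g$, such as \eqref{eq:link}. With that bound the finite version is true.

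\begin{cor}\label{cor:finite}
Let $0\le\a_i\le\b_i\le\g_i\le1$, $1\le i\le L$, be three nondecreasing finite sequences. Suppose that $\b$ and $\g$ satisfy \eqref{eq:SS} for $2\le\ell\le L$, and that \eqref{eq:link} holds for $B\subset\{1,\dots,L\}$. Then the conclusion of Theorem \ref{main} holds for $\ell\le L$.
\end{cor}

The inequality \eqref{eq:link} is necessary whenever $B$ consists of consecutive integers. We do not claim necessity for other $B$, nor for the concavity assumption. For two sumsets, however, the answer is complete.

\begin{cor}\label{cor:two}
Let $0\le\a_i\le\b_i\le\g_i\le1$ for $i=1,2$. Some nonempty compact set $A\subset[0,1]$ satisfies \eqref{eq:goal} for $\ell=1,2$ if and only if
\[
\a_1\le\a_2\le\a_1+\g_1,\qquad \b_1\le\b_2\le2\b_1,\qquad \g_1\le\g_2\le2\g_1 .
\]
\end{cor}

We keep the basic idea of \cite{SS}: $A$ is a union of sets defined by digit restrictions, and selected groups of these sets are made thin on rapidly growing ranges of positions. The same idea underlies the recent examples in \cite{GLW}. Three changes shorten the argument. We use one infinite family of components, in which every finite subfamily is made thin infinitely often, so nothing has to be pasted. We choose the free positions at random, which replaces the block types by two probability distributions. Finally, we work in the factorial base, where carries have no effect on dimension. This last device goes back at least to Erd\H{o}s and Volkmann \cite{EV}.

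Theorem \ref{main} is proved in Section \ref{sec:proof}. Section \ref{sec:restrictions} contains the proofs of the corollaries and of the above claims about the hypotheses. References to \cite{SS} are to its arXiv version.

\section{Examples and proof of the main result}\label{sec:proof}

\subsection{Basic facts}

For $S\subset\{2,3,\dots\}$, let
\[
E(S)=\Big\{\sum_{n\in S}\frac{x_n}{n!}\ :\ x_n\in\{0,1,\dots,n-1\}\Big\}.
\]
This is a compact set containing $0$. Since $\sum_{n>m}(n-1)/n!=1/m!$, the usual factorial expansion gives $E(\{m+1,m+2,\dots\})=[0,1/m!]$.

The components of $A$ will be indexed by the triangle
\[
T=\{(m,i):1\le i\le m\}.
\]
Its $m$-th \emph{row} is $R_m=\{(m,1),\dots,(m,m)\}$, and for $\ell\le m$ we write $R_m^\ell=\{(m,1),\dots,(m,\ell)\}$. The letters $F$ and $G$ always denote finite subsets of $T$.

Suppose that to each $v\in R_m$, $m\ge1$, we have assigned a set of positions $S_v\subset\{m+1,m+2,\dots\}$. Put
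\[
A=\bigcup_{v\in T}E(S_v),\qquad S_F=\bigcup_{v\in F}S_v,\qquad d_N(F)=\frac{|S_F\cap[1,N]|}{N}.
\]
Note that $S_F\cap[1,N]$ depends only on the part of $F$ in the rows $m<N$. These rows have fewer than $N^2$ elements in total, so when $|F|\le\ell$ there are at most $N^{2\ell}$ possibilities for that part.

The next lemma adapts the familiar density formula for the dimension of a digit set (see e.g.\ \cite{GLX,WWW}).

\begin{lemma}\label{lem:digits}
The set $A\subset[0,1]$ is compact. For each $\ell\ge1$, we have $\ell A\supset E(S_F)$ whenever $|F|\le\ell$, and
\begin{gather*}
\dim_H(\ell A)=\sup_{|F|\le\ell}\ \liminf_{N\to\infty}d_N(F),\\
\ldim(\ell A)=\liminf_{N\to\infty}\max_{|F|\le\ell}d_N(F),\qquad
\udim(\ell A)=\limsup_{N\to\infty}\max_{|F|\le\ell}d_N(F).
\end{gather*}
\end{lemma}

\begin{proof}
Each row is finite, and $0\in E(S_v)\subset[0,1/m!]$ for $v\in R_m$. Hence $A$ is compact.

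Let $P_N(F)$ be the product of the elements of $S_F\cap[1,N]$. The product of $n/N$ over the same set lies between $N!/N^N\ge e^{-N}$ and $1$. Since $\log N!=N\log N+O(N)$, it follows that
\begin{equation}\label{eq:density}
\frac{\log P_N(F)}{\log N!}=d_N(F)+o(1),\qquad\text{uniformly in }F.
\end{equation}

The set $\ell A$ is the union of the countably many sets
\[
X=E(S_{v_1})+\dots+E(S_{v_\ell}).
\]
For such a set, with $F=\{v_1,\dots,v_\ell\}$, we make two observations.
\begin{enumerate}
\item[(i)] $X$ contains $E(S_F)$, and hence $P_N(F)$ distinct multiples of $1/N!$. Indeed, each position in $S_F$ can be given to one summand that may use it, while the other summands take the digit $0$ there.
\item[(ii)] $X$ is covered by at most $\ell^NP_N(F)$ intervals of length $\ell/N!$, which depend only on $S_F\cap[1,N]$. Indeed, adding without carrying writes each point of $X$ as $\sum_{n\in S_F}y_n/n!$ with integers $0\le y_n\le\ell(n-1)$. There are at most $\ell n$ choices for $y_n$, and the terms with $n>N$ add up to at most $\ell/N!$.
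\end{enumerate}
Thus the least number of intervals of length $1/N!$ that cover $\ell A$ lies between $\frac12P$ and $N^{2\ell}\ell^{N+1}P$, where $P=\max_{|F|\le\ell}P_N(F)$. Because $\log(N+1)!/\log N!\to1$, box dimensions can be computed along the scales $1/N!$. The two formulas for them now follow from \eqref{eq:density}.

Let $s=\liminf_Nd_N(F)$. By (ii) and \eqref{eq:density}, $\dim_HX\le\ldim X\le s$. Conversely, let $\mu$ be the measure on $E(S_F)\subset X$ obtained by choosing the digits independently and uniformly. An interval $J$ with $1/(N+1)!<|J|\le1/N!$ meets at most three of the intervals $[j/N!,(j+1)/N!]$, so $\mu(J)\le3/P_N(F)$. If $0<t<s$, then by \eqref{eq:density} this is at most $|J|^t$ for large $N$. The mass distribution principle \cite[Chapter 4]{Fa} gives $\dim_HX\ge s$. Countable stability of $\dim_H$ completes the proof.
\end{proof}

\subsection{An example for box-counting dimensions}

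For the rest of this section we fix sequences as in Theorem \ref{main}. We will use the fact that a concave sequence satisfies
\begin{equation}\label{eq:concave}
\sum_{i\in B}(x_i-x_{i-1})\le x_{|B|}\qquad\text{for every finite }B\subset\NN .
\end{equation}

A \emph{pattern} is a random subset $V$ of $T$. It will be the set of components that are free to use a given position. Its \emph{hitting function} is
\[
p(F)=\PP(V\cap F\ne\emptyset).
\]
We need two kinds of pattern. The first one fixes the lower box dimensions.

\begin{example}\label{ex:box}
There is a pattern such that $p(F)\le\b_{|F|}$ for all $F$, and $p(R_m^\ell)=\b_\ell$ for all $\ell\le m$.
\end{example}

\begin{proof}[Construction]
Choose $K\in\NN\cup\{\infty\}$ at random, with $\PP(K=j)=\b_j-\b_{j-1}$ for $j\in\NN$. Let $V$ be the column $\{(m,i)\in T:i=K\}$, which is empty if $K=\infty$. A set $F$ meets at most $|F|$ columns, so the first claim follows from \eqref{eq:concave}. The set $R_m^\ell$ is hit exactly when $K\le\ell$, which gives the second.
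\end{proof}

\subsection{An example for Hausdorff and box-counting dimensions}

The second pattern makes a given set $G$ thin while keeping every row large enough. It uses $\a$ in the first few rows and $\g$ in the others, and the two choices must be coupled so that mixed sets $F$ are not hit too often. This is the only place where \eqref{eq:link} is needed. The convexity claim in the following proof is a classical fact about majorization \cite{Ra,Mi}; we include the short argument.

\begin{lemma}\label{lem:coupling}
For each $M\in\NN$ there are random variables $I,K\in\NN\cup\{\infty\}$ such that $\PP(I\le m)=\a_m$ for $m\le M$, $\PP(K\le\ell)=\g_\ell$ for all $\ell$, and
\[
\PP(I\in B\text{ or }K\in C)\le\g_{|B|+|C|}\qquad\text{for all finite }B,C\subset\NN .
\]
\end{lemma}

\begin{proof}
Write $a_i=\a_i-\a_{i-1}$, $c_i=\g_i-\g_{i-1}$ and $c_0=0$. Consider the maps $\sigma:\{1,\dots,M\}\to\{0,\dots,M\}$ that take no nonzero value twice. We claim that $(a_1,\dots,a_M)$ is a convex combination of the vectors $(c_{\sigma(1)},\dots,c_{\sigma(M)})$.

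By the separation theorem it suffices, given $w\in\RR^M$, to find $\sigma$ with $\sum w_ia_i\le\sum w_ic_{\sigma(i)}$. List the positive coordinates of $w$ as $u_1\ge\dots\ge u_r$, where $u_j=w_{i_j}$, and put $u_{r+1}=0$. Let $\sigma(i_j)=j$, and $\sigma=0$ elsewhere. Summation by parts and \eqref{eq:link} give
\[
\sum_iw_ia_i\le\sum_{j=1}^r(u_j-u_{j+1})(a_{i_1}+\dots+a_{i_j})
\le\sum_{j=1}^r(u_j-u_{j+1})\g_j=\sum_iw_ic_{\sigma(i)},
\]
which proves the claim.

We can therefore choose $\sigma$ at random so that $\EE\,c_{\sigma(i)}=a_i$ for $i\le M$. Independently, choose $K\in\NN\cup\{\infty\}$ with $\PP(K=j)=c_j$ for $j\in\NN$. Let $I$ be the index with $\sigma(I)=K$, or $I=\infty$ if there is none. Then $\PP(I=i)=\EE\,c_{\sigma(i)}=a_i$ for $i\le M$. Given $\sigma$, the event that $I\in B$ or $K\in C$ confines $K$ to a set of at most $|B|+|C|$ integers. By \eqref{eq:concave}, its probability is at most $\g_{|B|+|C|}$.
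\end{proof}

\begin{example}\label{ex:all}
Given $M\in\NN$ and $G\subset R_1\cup\dots\cup R_M$, there is a pattern such that
\begin{enumerate}
\item[(a)] $p(F)\le\g_{|F|}$ for all $F$;
\item[(b)] $p(G)\le\a_{|G|}$;
\item[(c)] $p(R_m)=\a_m$ for $m\le M$;
\item[(d)] $p(R_m^\ell)=\g_\ell$ for $m>M$ and $\ell\le m$.
\end{enumerate}
\end{example}

\begin{proof}[Construction]
In each row $m\le M$, label the elements $1,\dots,m$ so that those belonging to $G$ come first. In each row $m>M$, give $(m,i)$ the label $i$. Take $I,K$ from Lemma \ref{lem:coupling}. Let $V$ consist of all elements with label $I$ in the rows $m\le M$ and all elements with label $K$ in the rows $m>M$.

For (a), apply the lemma to the sets $B$ and $C$ of labels that $F$ carries in the rows $m\le M$ and $m>M$ respectively, noting that $|B|+|C|\le|F|$. The labels on $G$ are at most $g=\min(|G|,M)$, so $p(G)\le\PP(I\le g)=\a_g\le\a_{|G|}$, which is (b). The events in (c) and (d) are $\{I\le m\}$ and $\{K\le\ell\}$.
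\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
For $k\ge1$, let \emph{stage $k$} consist of the positions $k!<n\le(k+1)!$. Choose a list $G_2,G_4,G_6,\dots$ in which every finite subset of $T$ occurs infinitely often, with $G_k\subset R_1\cup\dots\cup R_k$. This is possible because the list can be padded with empty sets.

Let $V_2,V_3,\dots$ be independent patterns, with hitting functions $p_2,p_3,\dots$, chosen as follows. If $n$ is in stage $k$, use Example \ref{ex:box} when $k$ is odd, and Example \ref{ex:all} with $M=k$ and $G=G_k$ when $k$ is even. In all cases
\begin{equation}\label{eq:always}
p_n(F)\le\g_{|F|}\qquad\text{and}\qquad p_n(R_\ell)\ge\a_\ell .
\end{equation}
Define
\[
S_v=\{n>m: v\in V_n\}\quad\text{for }v\in R_m,\qquad A=\bigcup_{v\in T}E(S_v).
\]
We show that $A$ almost surely has the required properties.

Put $e_N(F)=\EE\,d_N(F)$. Hoeffding's inequality \cite{Ho} states that an average of $N$ independent $[0,1]$-valued random variables differs from its mean by more than $t$ with probability at most $2e^{-2Nt^2}$. Since $d_N(F)$ is such an average, the count preceding Lemma \ref{lem:digits} gives
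\[
\PP\Big(\max_{|F|\le\ell}|d_N(F)-e_N(F)|>N^{-1/4}\Big)\le2N^{2\ell}e^{-2\sqrt N}.
\]
This is summable in $N$. By the Borel--Cantelli lemma, almost surely the formulas of Lemma \ref{lem:digits} hold for every $\ell$ with $e_N$ in place of $d_N$. To evaluate them, we use
\[
e_N(F)\le\frac1N\sum_{n=2}^Np_n(F),\qquad\text{and}\qquad
e_N(F)=\frac1N\sum_{m<n\le N}p_n(F)\quad\text{if }F\subset R_m .
\]
Note also that when $N=(k+1)!$ is the end of stage $k$, this stage fills all but a fraction $1/(k+1)$ of $\{1,\dots,N\}$. Fix $\ell$.

\emph{Hausdorff dimension.} Let $|F|\le\ell$. There are infinitely many even $k$ with $G_k=F$. At the ends of these stages, $e_N(F)\le\a_\ell+o(1)$ by Example \ref{ex:all}(b). On the other hand, $\liminf_Ne_N(R_\ell)\ge\a_\ell$ by \eqref{eq:always}. Hence $\dim_H(\ell A)=\a_\ell$.

\emph{Box dimensions.} The quantity $\max_{|F|\le\ell}e_N(F)$ is always at most $\g_\ell$, by \eqref{eq:always}. At the ends of odd stages it is at most $\b_\ell+o(1)$, by Example \ref{ex:box}. For the reverse bounds, let $N$ be in stage $k\ge\ell$ and take $F=R_{k+1}^\ell$. For $2\le n\le N$, the value $p_n(F)$ is $\b_\ell$ in the odd stages, and $\g_\ell$ in the even stages by Example \ref{ex:all}(d). Since $(k+1)/N\to0$, we get $e_N(F)\ge\b_\ell-o(1)$ as $N\to\infty$, and $e_N(F)\ge\g_\ell-o(1)$ at the ends of even stages. Hence $\ldim(\ell A)=\b_\ell$ and $\udim(\ell A)=\g_\ell$.

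\emph{Intervals.} If $\a_\ell=1$, then by \eqref{eq:always} almost surely every $V_n$ meets $R_\ell$. Thus $S_{R_\ell}=\{\ell+1,\ell+2,\dots\}$, and $\ell A\supset E(S_{R_\ell})=[0,1/\ell!]$.
\end{proof}

\section{Restrictions on the dimensions}\label{sec:restrictions}

We first examine \eqref{eq:SS}. Let $\{x_i\}$ be nondecreasing with values in $[0,1]$, and put $\delta_k=x_1-(x_k-x_{k-1})$, so that $\delta_1=0$ and $\delta_k\le1$. Then \eqref{eq:SS} reads
\[
\delta_\ell\ge\sum_{k=2}^{\ell-1}(\ell-k)\delta_k .
\]
If this holds for $2\le\ell\le L$, then by induction all these $\delta_\ell$ are nonnegative, and so
\begin{equation}\label{eq:delta}
\delta_\ell\ge(\ell-k)\delta_k\ge0\qquad\text{for }1\le k<\ell\le L .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:SS}]
Here \eqref{eq:delta} holds for every $L$. Letting $\ell\to\infty$ and using $\delta_\ell\le1$, we get $\delta_k=0$ for all $k$. Thus $x_k=kx_1$, and $x_k\le1$ forces $x_1=0$. So $\b$ and $\g$, and therefore $\a$, vanish identically. In particular, the hypotheses of Theorem \ref{main} hold.
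\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
By \eqref{eq:delta}, $\delta_1\le\dots\le\delta_L$, so the increments of $\b$ and $\g$ are nonincreasing up to $L$. Extend each of the three sequences by repeating its last term. The new increments are zero, so concavity and \eqref{eq:link} are preserved, and Theorem \ref{main} applies.
\end{proof}

Next we show that \eqref{eq:link} is necessary for $B=\{j+1,\dots,j+\ell\}$. For $j=0$ it just says that $\a_\ell\le\g_\ell$, and the other cases follow from a standard estimate.

\begin{prop}\label{prop:necessary}
If $A\subset\RR$ is nonempty and compact, then for all $j,\ell\ge1$,
\[
\dim_H\big((j+\ell)A\big)\le\dim_H(jA)+\udim(\ell A).
\]
\end{prop}

\begin{proof}
The set $(j+\ell)A$ is a Lipschitz image of $jA\times\ell A$, and any bounded sets $X,Y\subset\RR$ satisfy $\dim_H(X\times Y)\le\dim_HX+\udim Y$ \cite[Chapter 7]{Fa}.
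\end{proof}

It follows that \eqref{eq:link} cannot be omitted from Theorem \ref{main} or from Corollary \ref{cor:finite}. Given $L\ge2$, take
\[
\b_i=\g_i=\min(i/L,1),\qquad \a_i=0\ \text{ for }i<L,\qquad \a_i=1\ \text{ for }i\ge L .
\]
The sequences $\b$ and $\g$ are concave, and they satisfy \eqref{eq:SS} with equality for $2\le\ell\le L$. But $\a_L>\a_{L-1}+\g_1$, so no compact set satisfies \eqref{eq:goal} for all $\ell\le L$. The cases $L=2,3$ show that \cite[Examples 7 and 8]{SS} also need an additional hypothesis.

\begin{proof}[Proof of Corollary \ref{cor:two}]
The stated inequalities give the hypotheses of Corollary \ref{cor:finite} with $L=2$, so they are sufficient. Conversely, $A+A$ contains a translate of $A$, which gives the three lower bounds. Proposition \ref{prop:necessary} gives $\a_2\le\a_1+\g_1$. Finally, if $n$ intervals of length $r$ cover $A$, then $n^2$ intervals of length $2r$ cover $A+A$. Hence $\b_2\le2\b_1$ and $\g_2\le2\g_1$.
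\end{proof}

\end{document}
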